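\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\col}[2]{\begin{pmatrix}#1\\#2\end{pmatrix}}

\begin{document}

\title{\bf Extended Abelian Chern-Simons Models and Physical Variables of Least Range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The extended Abelian model with a mixed Chern-Simons term is reduced to three independent Klein-Gordon fields by a gauge-invariant canonical transformation whose kernel vanishes beyond the distance $\pi/(4m)$. We prove that no linear translation-invariant reduction has a smaller range. The same sharp value holds for the 4D parent model and for massive $B\wedge F$ theories in every dimension. For any number of 3D potentials with an invertible Chern-Simons matrix, we find the least range or, when no finite range is possible, the best rate of exponential decay.
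\end{abstract}

\section{Introduction}

The Symplectic Projector Method (SPM) \cite{Amaral,review} was devised to extract unconstrained canonical coordinates from the phase space of a constrained system. Its applications include electrodynamics and the Maxwell-Chern-Simons theory \cite{review,MCS}. Manssur, Nogueira and Santos \cite{MNS} applied it to a 3D model with a mixed Chern-Simons term, and found three canonical pairs obeying decoupled Klein-Gordon equations of mass $m$. Two of these pairs contain $\nabla^{-2}$. Their values at a point therefore depend on the field strengths everywhere, through kernels that fall off as a power.

Two better localised descriptions are known. First, the electric fields can serve as strictly local coordinates \cite{CJK}. Bertrand and Govaerts \cite{BG} showed this for topologically massive theories in any dimension. The resulting Hamiltonian still couples the components, and separating them by a Hodge decomposition brings back $\nabla^{-2}$. Second, one can decouple the modes with functions of $\sqrt{m^2-\nabla^2}$, as in the analysis of Deser, Jackiw and Templeton \cite{DJT} and in transformations of Foldy-Wouthuysen type \cite{FW}. The kernels then have tails of order $e^{-m|x|}$. A strictly local decoupling is not to be expected, because the local observables determine the boosts, and hence the spin \cite{BW}.

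In this work we show that the tails can nevertheless be removed completely. The model of \cite{MNS} has decoupled canonical variables that depend only on the gauge-invariant fields within the distance
\begin{equation}
\tau=\frac{\pi}{4m},
\end{equation}
one eighth of the Compton wavelength $2\pi/m$. This distance cannot be reduced, and in the vector sector the variables attaining it are essentially unique. We also solve the corresponding problem for an arbitrary invertible Chern-Simons matrix and for $p$-forms. To our knowledge, neither the existence of a finite-range decoupling nor the sharp bound has appeared before.

Section 2 defines the models. Section 3 solves their constraints and makes the notion of range precise. Section 4 constructs the new variables (Theorem 1). Section 5 proves optimality (Theorem 2) and classifies the 3D models (Theorem 3). General Conclusions close the paper.

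\section{The 3-Dimensional Models and Their Parents}

The model of \cite{MNS} is the dimensional reduction of the 4D Cremmer-Scherk-Kalb-Ramond theory \cite{CSKR}:
\begin{equation}
{\cal L}=-\tfrac14F_{\mu\nu}^2-\tfrac14G_{\mu\nu}^2+m\eps^{\mu\nu\rho}B_\mu\pa_\nu A_\rho+\tfrac12(\pa_\mu\varphi)^2+\tfrac12(\pa_\mu Z^\mu)^2-m\varphi\,\pa_\mu Z^\mu .
\label{model}
\end{equation}
Here $F=dA$, $G=dB$, $m>0$, the signature is $(+,-,-)$ and $\eps^{012}=\eps_{12}=1$. Fields are taken to fall off at spatial infinity.

We embed (\ref{model}) in the family
\begin{align}
{\cal L}={}&-\tfrac14g_{IJ}F^I_{\mu\nu}F^{J\mu\nu}+\tfrac12K_{IJ}\eps^{\mu\nu\rho}A^I_\mu\pa_\nu A^J_\rho\nonumber\\
&+\sum_a\left[\tfrac12(\pa_\mu\varphi_a)^2+\tfrac12(\pa_\mu Z_a^\mu)^2-m_a\varphi_a\,\pa_\mu Z_a^\mu\right],
\label{family}
\end{align}
where $g$ is positive definite, $K$ is real, symmetric and invertible, and $m_a>0$. Either kind of field may be absent. A constant change of basis gives $g=1$ and $K={\rm diag}(\kappa_I)$. A potential with coefficient $\kappa$ carries one mode of mass $|\kappa|$ and spin $\sigma={\rm sgn}\,\kappa$, up to an overall sign convention \cite{DJT}.

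For each mass $m$, let $\nu_\pm(m)$ count the $\kappa_I$ equal to $\pm m$, and let $\nu_0(m)$ count the $m_a$ equal to $m$. The multiplicity and the net spin of this mass level are
\begin{equation}
\nu=\nu_++\nu_-+\nu_0,\qquad \Delta=\nu_+-\nu_- .
\end{equation}
In (\ref{model}) the potentials $(A\pm B)/\sqrt2$ have $\kappa=\pm m$, so that $(\nu_+,\nu_-,\nu_0)=(1,1,1)$.

We also consider a $p$-form and a $(d-p)$-form in $d+1$ dimensions, with Maxwell terms and a $B\wedge F$ coupling that generates the mass $m$ \cite{BG}. We assume $1\le p\le d-1$, since the other two cases describe a single scalar. The parent of (\ref{model}) has $d=3$, $p=1$.

\section{Constraints and gauge-invariant degrees of freedom}

We first recall the local reduction of \cite{CJK,BG}. For one potential, put $E_i=F_{0i}$ and $b=\eps_{ij}\pa_iA_j$. Up to a divergence,
\[
{\cal L}=\tfrac12E_iE_i-\tfrac12b^2+\kappa A_0b-\tfrac\kappa2\eps_{ij}A_i\dot A_j .
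\]
The momenta are $\pi_i=E_i+\frac\kappa2\eps_{ij}A_j$, and $A_0$ is the multiplier of the Gauss law $\pa_iE_i+\kappa b\approx0$. Define $a_i=A_i-\kappa^{-1}\eps_{ij}E_j$. Omitting delta functions, we have
\begin{equation}
\{E_i,E_j\}=-\kappa\eps_{ij},\qquad\{a_i,E_j\}=0,\qquad\{a_i,a_j\}=\kappa^{-1}\eps_{ij},
\end{equation}
and the Gauss law reads $\eps_{ij}\pa_ia_j\approx0$. In the gauge $\pa_ia_i\approx0$ the symplectic projector is thus $(a,E)\mapsto(0,E)$. The physical Hamiltonian density is
\begin{equation}
{\cal H}^*=\tfrac12E_iE_i+\frac1{2\kappa^2}(\pa_iE_i)^2 .
\label{HE}
\end{equation}

For a pair $(\varphi,Z)$, the momentum of $Z^0$ is $\pi_Z=\pa_\mu Z^\mu-m\varphi$, and
\[
{\cal H}=\tfrac12\pi_\varphi^2+\tfrac12(\pa_i\varphi)^2+\tfrac12(\pi_Z+m\varphi)^2-\pi_Z\pa_iZ^i .
\]
The multipliers $Z^i$ impose $\pa_i\pi_Z\approx0$, so $\pi_Z\approx0$ by the fall-off condition. Then $Z^0$ is pure gauge, and a Klein-Gordon field of mass $m$ remains.

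For the $B\wedge F$ theory, the same procedure leaves two canonically conjugate $p$-forms $V,\Pi$ on $\mathbb R^d$. Up to constant factors and Hodge duality they are the two electric fields, and \cite[Sec.~2.2]{BG}
\begin{equation}
{\cal H}^*=\tfrac12\left(|\Pi|^2+m^{-2}|d^\dagger\Pi|^2+|dV|^2+m^2|V|^2\right).
\label{HP}
\end{equation}
A doublet of 3D potentials with $\kappa=\pm m$ is the case $d=2$, $p=1$, as is familiar from soldering \cite{BK}. Indeed,
\begin{equation}
\Pi_i=\frac{E^+_i+E^-_i}{\sqrt2},\qquad V_i=\frac{\eps_{ij}(E_j^+-E^-_j)}{\sqrt2\,m}
\label{doublet}
\end{equation}
are canonically conjugate, and they turn the two densities (\ref{HE}) into (\ref{HP}).

Every reduced system now consists of gauge-invariant fields $\xi$ with brackets $J\delta(x-y)$, where $J$ is constant and invertible. The energy of the mode $e^{ik\cdot x}$ is $\frac12\xi^\dagger h(k)\xi$. Write $k^2=\sum_ik_i^2$, also for complex $k$, and $\omega^2=k^2+m^2$. Let $M(k)=k\wedge\iota_k$ act on $p$-forms; for $p=1$ it is the matrix $k_ik_j$. The three kinds of block are
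\begin{equation}
\begin{array}{lll}
\mbox{scalar:}&J=\eps,&h={\rm diag}(\omega^2,1),\\[2pt]
\mbox{potential, }\kappa=\sigma m:&J=-\kappa\eps,&h=1+kk^T/m^2,\\[2pt]
p\mbox{-form:}&J=\eps\otimes1,&h={\rm diag}(\omega^2-M,\ 1+M/m^2).
\end{array}
\label{blocks}
\end{equation}

An {\it equivalence} between two systems is a convolution $\xi'=S*\xi$ with a square matrix of real tempered distributions, whose Fourier transform is a function satisfying
\begin{equation}
SJS^\dagger=J',\qquad S^\dagger h'S=h
\label{equiv}
\end{equation}
for almost all real $k$. In other words, it is a linear translation-invariant canonical map taking one Hamiltonian into the other. A {\it decoupling} is an equivalence onto a set of scalar blocks. For the evolution matrices $L=Jh$ and $L'=J'h'$, eq.~(\ref{equiv}) gives
\begin{equation}
SL=L'S .
\label{inter}
\end{equation}
Each block has $L^2=-(k^2+m^2)$, so equivalent systems have the same masses with the same multiplicities.

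The {\it range} of $S$ is the least $R$ such that its kernel is supported in $|x|\le R$. By the Paley-Wiener-Schwartz theorem \cite[Thm.~7.3.1]{Hor}, the range is at most $R$ if and only if $S(k)$ is entire and, for some $C$ and $N$,
\begin{equation}
\|S(k)\|\le C(1+|k|)^Ne^{R|\im k|}.
\label{PW}
\end{equation}
The {\it decay rate} of $S$ is the supremum of those $\lambda$ for which $S(k)$ is holomorphic and polynomially bounded in $|\im k|<\lambda$, or zero if there are none. It measures the exponential decay of the kernel as a distribution \cite[Sec.~7.4]{Hor}. Since $S(k)^{-1}=JS(-k)^TJ'^{-1}$, the inverse has the same range and decay rate.

For comparison, a Coulomb-gauge potential of the kind used in \cite{MNS} is $A_i^\perp=\kappa^{-1}\eps_{ij}\pa_j\pa_l\nabla^{-2}E_l$. Its kernel behaves as $|x|^{-2}$.

\section{Physical variables of finite range}

Consider the system (\ref{HP}). For real $k\ne0$, let $P_L=M/k^2$ and $P_T=1-P_L$ be the longitudinal and transverse projectors. On transverse modes $h={\rm diag}(\omega^2,1)$ already has the Klein-Gordon form. On longitudinal modes $h={\rm diag}(m^2,\omega^2/m^2)$. Introduce
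\begin{equation}
\Sigma=\begin{pmatrix}0&1/m\\-m&0\end{pmatrix},\qquad
T(t)=\begin{pmatrix}\cos\omega t&\omega^{-1}\sin\omega t\\-\omega\sin\omega t&\cos\omega t\end{pmatrix}.
\end{equation}
The matrix $\Sigma$ is symplectic and $\Sigma^T{\rm diag}(\omega^2,1)\Sigma={\rm diag}(m^2,\omega^2/m^2)$. Hence $1\otimes P_T+\Sigma\otimes P_L$ is a decoupling. It has a pole at $k^2=0$, because it treats the two sectors differently there.

We are still free to apply the Klein-Gordon flow $T(t)$ to each sector for a different time. On the complex cone $k^2=0$ we have $\omega^2=m^2$, and there $\Sigma=T(2\tau)$: the exchange of coordinate and momentum is a quarter of a period. In the decoupling
\begin{equation}
S=T(\tau)\otimes P_T+T(-\tau)\Sigma\otimes P_L
\label{S}
\end{equation}
the two coefficients therefore agree at $k^2=0$, and the pole cancels. Explicitly, with
\begin{equation}
c=\cos\omega\tau,\qquad s=\frac{\sin\omega\tau}{\omega},\qquad f=\frac{c-ms}{k^2},
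\end{equation}
the new fields $\chi$ and their momenta $\rho$ are
\begin{equation}
\boxed{\begin{aligned}
\chi&=cV+s\Pi+fM\,(\Pi/m-V),\\
\rho&=-\omega^2sV+c\Pi+(s-mf)M\,(\Pi/m+V).
\end{aligned}}
\label{new}
\end{equation}

The functions $c$ and $s$ are even in $\omega$, hence entire in $k^2$. So is $f$, because $\cos\frac\pi4=\sin\frac\pi4$. All entries of (\ref{new}) are real and even for real $k$, so the kernel is real. For complex $k$,
\[
2(\im\omega)^2=|\omega^2|-{\rm Re}\,\omega^2\le|k|^2-{\rm Re}\,k^2=2|\im k|^2 .
\]
Thus $|c|\le e^{\tau|\im k|}$, and $s=\int_0^\tau\cos\omega t\,dt$ obeys $|s|\le\tau e^{\tau|\im k|}$. The function $f$ is bounded where $|k^2|\le1$, and $|f|\le|c|+m|s|$ elsewhere. Therefore (\ref{PW}) holds with $R=\tau$, and we have proved the following.

\begin{theorem}
For every $d\ge2$ and $1\le p\le d-1$, eq.~(\ref{new}) and its inverse have range at most $\pi/(4m)$. The fields $\chi,\rho$ are gauge invariant, unconstrained and canonically conjugate, and
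\[
H^*=\tfrac12\int d^dx\left(|\rho|^2+|\pa_i\chi|^2+m^2|\chi|^2\right).
\]
For the model (\ref{model}), take $\Pi_i=F_{0i}$, $V_i=\eps_{ij}G_{0j}/m$ and $M_{ij}=-\pa_i\pa_j$. Its three independent Klein-Gordon pairs are then $(\chi_1,\rho_1)$, $(\chi_2,\rho_2)$ and $(\varphi,\pi_\varphi)$.
\end{theorem}

For an unpaired potential we shall need a decoupling of the traditional kind \cite{DJT,FW}. Put
\begin{equation}
\tilde E=h^{1/2}E=\left(1+\frac{kk^T}{m(\omega+m)}\right)E,\qquad\chi=\frac{\sigma\tilde E_2}{\omega},\qquad\rho=\tilde E_1 .
\label{single}
\end{equation}
As $\det h^{1/2}=\omega/m$, the bracket matrix of $\tilde E$ is $-\sigma\omega\eps$. The energy is $\frac12|\tilde E|^2$, so (\ref{single}) is a decoupling. If $|\im k|<\lambda<m$, then ${\rm Re}\,\omega^2>m^2-\lambda^2$. The principal root $\omega$ is then holomorphic, with $|\omega|^2>m^2-\lambda^2$ and $|\omega+m|>m$. Hence (\ref{single}) has decay rate at least $m$.

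\section{The least possible range}

Let $S$ be any equivalence of positive decay rate, either between two models (\ref{family}) or from (\ref{HP}) to scalars. We assume no rotational covariance. By analyticity, (\ref{equiv}) holds for all real $k$, and (\ref{inter}) holds throughout the tube in which $S$ is holomorphic.

\subsection{Modes on the complex mass shell}

Fix a mass $m$ of multiplicity $\nu$ and a real unit vector $n$. For $w\in\mathbb C\setminus\{0\}$, set
\begin{equation}
k=zn,\qquad z=\frac m2\left(w-\frac1w\right),\qquad\omega=\frac m2\left(w+\frac1w\right),
\end{equation}
so that $\omega^2=z^2+m^2$. The points $w=\pm1$ are the rest momenta $k=0$, $\omega=\pm m$. They are common to all directions $n$.

Blocks of a different mass do not contribute to $\ker(L+i\omega)$. In two space dimensions write $n=(\cos\theta,\sin\theta)$ and $n^\perp=(-\sin\theta,\cos\theta)$. At mass $m$, the matrix $L$ splits into blocks
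\[
\begin{pmatrix}0&1\\-\omega^2&0\end{pmatrix},\qquad
\begin{pmatrix}0&-\kappa\\\omega^2/\kappa&0\end{pmatrix},\qquad
\begin{pmatrix}0&\omega^2/m^2\\-m^2&0\end{pmatrix}.
\]
These describe, respectively, a scalar or transverse mode, a potential in the basis $(n,n^\perp)$, and a longitudinal mode. For every $w$, the space $\ker(L+i\omega)$ is therefore spanned by the $\nu$ columns of a matrix $e_n(w)$ built as follows, with $P_T,P_L$ now referring to $n$:
\begin{equation}
\begin{array}{lll}
\mbox{scalar:}&e_n=\col{1}{-i\omega},&r_n=1,\\[12pt]
\mbox{potential:}&e_n=e^{i\sigma\theta}(\kappa n+i\omega n^\perp),&r_n=e^{2i\sigma\theta},\\[6pt]
p\mbox{-form:}&e_n=\col{1}{-i\omega}\otimes P_T+\col{\omega/m}{-im}\otimes P_L,\quad&r_n=P_T-P_L .
\end{array}
\label{frames}
\end{equation}
Three properties can be read off.
\begin{itemize}
\item[(a)] $e_n(w)$ has a left inverse that is independent of $w$ and continuous in $n$.
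\item[(b)] $e_n^\dagger he_n=2\omega^2\cdot1$ for real $w$.
\item[(c)] $e_n(1)=e_+$ and $e_n(-1)=e_-r_n$, where $e_+$ and $e_-=\overline{e_+}$ do not depend on $n$.
\end{itemize}
For a potential, (c) follows from $n\pm in^\perp=e^{\mp i\theta}(1,\pm i)$.

By (\ref{inter}), there is a unique $\nu\times\nu$ matrix $U_n(w)$ such that
\begin{equation}
S(zn)\,e_n(w)=e'_n(w)\,U_n(w).
\end{equation}
By (a), it is holomorphic in $w$ and jointly continuous in $(n,w)$. By (b) and (\ref{equiv}), it is unitary for real $w$. By (c),
\begin{equation}
U_n(1)=U_+,\qquad U_n(-1)=r_n'^{\,-1}U_-r_n,
\label{ends}
\end{equation}
where the unitary matrices $U_\pm$ are defined by $S(0)e_\pm=e'_\pm U_\pm$ and do not depend on $n$. With the notation $U^\sharp(w)=U(\bar w)^\dagger$, unitarity continues analytically to $U_n^\sharp U_n=1$.

\subsection{The net spin}

Take two models (\ref{family}), and suppose that the decay rate exceeds $m$. On the circle $|w|=1$ we have $|\im z|\le m$. Thus $U_n$ is holomorphic near this circle, and $U_n^\sharp U_n=1$ shows that it is invertible there.

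Move $w$ from $1$ to $-1$ along the circle. The winding number of the loop $\theta\mapsto\det U_n(w)$ cannot change. By (\ref{ends}) it is $0$ at the start and $2(\Delta-\Delta')$ at the end. Hence
\begin{equation}
\mbox{decay rate}>m\quad\Longrightarrow\quad\Delta(m)=\Delta'(m).
\label{winding}
\end{equation}
This is an analogue of the Chern-number obstruction to localised Wannier functions \cite{Thouless}.

\subsection{The lower bound}

Now let $S$ have finite range $R$, and put $\alpha=mR/2$. Then $U=U_n$ is holomorphic and invertible on $\mathbb C\setminus\{0\}$. By (a) and (\ref{PW}),
\begin{equation}
\|U(w)\|\le C'\left(|w|+|w|^{-1}\right)^{N+1}e^{\alpha(|w|+|w|^{-1})}.
\label{growth}
\end{equation}

The Birkhoff-Grothendieck theorem \cite{Gro} states that any invertible holomorphic matrix on $\mathbb C\setminus\{0\}$ can be written as $X(w)D(w)Y(1/w)$. Here $X$ and $Y$ are entire and everywhere invertible, and $D={\rm diag}(w^{j_a})$ with integers $j_a$. Unitarity on the real axis forces $D=1$. This fact is proved by Brander \cite{Brander}; we include the short argument.

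Put $P=X^\sharp X$ and $Q=(YY^\sharp)^{-1}$. Both are entire, and both are positive definite at real points. The identity $U^\sharp U=1$ reads $D(w)P(w)D(w)=Q(1/w)$, so
\[
w^{2j_a}P_{aa}(w)=Q_{aa}(1/w).
\]
If $j_a>0$, the left side is an entire function that vanishes at $0$ and tends to $Q_{aa}(0)>0$ at infinity. This contradicts Liouville's theorem. The inverse identity $D^{-1}P^{-1}D^{-1}=Q^{-1}$ excludes $j_a<0$ in the same way. So $D=1$, and $P(w)=Q(1/w)$ is a constant positive matrix $P_0$. Replacing $X,Y$ by $XP_0^{-1/2},P_0^{1/2}Y$, we obtain
\begin{equation}
U(w)=X(w)Y(1/w),\qquad X(t),\ Y(t)\mbox{ unitary for all real }t.
\label{XY}
\end{equation}

The matrix $Y(1/w)^{-1}$ is bounded for $|w|\ge1$, and $X(w)^{-1}$ is bounded for $|w|\le1$. By (\ref{growth}), $X$ and $Y$ are thus of exponential type at most $\alpha$. Bernstein's inequality \cite[Ch.~11]{Boas} states that an entire function of type at most $\alpha$, bounded by $1$ on the real axis, has derivative bounded by $\alpha$ there. Applied to matrix elements between unit vectors, it gives $\|\dot X(t)\|,\|\dot Y(t)\|\le\alpha$ in operator norm. Hence $\gamma_n(t)=X(t)Y(t)$, for $-1\le t\le1$, is a path of unitary matrices with
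\begin{equation}
\gamma_n(1)=U_+,\qquad\gamma_n(-1)=U_n(-1),\qquad\|\dot\gamma_n\|\le2\alpha=mR .
\label{path}
\end{equation}

Suppose there are directions $n,\hat n$ and a unit vector $v\in\mathbb C^\nu$ such that
\begin{equation}
U_{\hat n}(-1)v=-U_n(-1)v .
\label{anti}
\end{equation}
The curves $\gamma_n(t)v$ and $\gamma_{\hat n}(t)v$ meet at $U_+v$. Together they join antipodal points of the unit sphere, so their total length is at least $\pi$. By (\ref{path}), each has length at most $2mR$. This comparison, in the spirit of the Mandelstam-Tamm bound \cite{MT}, gives
\begin{equation}
R\ge\frac\pi{4m}.
\label{bound}
\end{equation}

It remains to realise (\ref{anti}). Let $n$ and $\hat n$ point along the first two axes. For a decoupling of (\ref{HP}) we have $r'_n=1$. We take for $v$ a basis $p$-form containing $dx^1$ but not $dx^2$, which exists because $1\le p\le d-1$. Then $r_nv=-v$ and $r_{\hat n}v=v$, as required.

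Next take two models (\ref{family}) with $\nu_0(m)\ne\nu_0'(m)$. Inverting $S$ if necessary, we may assume $\nu_0<\nu'_0$. Here $r_n=r_n'=1$, while $r_{\hat n}$ and $r'_{\hat n}$ equal $-1$ on potentials and $+1$ on scalars. The $-1$ eigenspace of $r_{\hat n}$ has dimension $\nu-\nu_0$, and the $+1$ eigenspace of $r'_{\hat n}$ has dimension $\nu'_0$. These add up to more than $\nu$. Some unit vector $v$ in the first is therefore mapped by $U_-$ into the second, and (\ref{ends}) gives (\ref{anti}). This covers every decoupling of (\ref{model}), including those that mix $\varphi$ with the potentials.

\subsection{The case of equality}

Let $S$ be a decoupling of (\ref{HP}) with $p=1$ and $R=\tau$, so that $r_n=1-2nn^T$. Fix $n$, and let $v$ run over a real orthonormal basis containing $n$. Each such $v$ lies in the plane of $n$ and some $\hat n\perp n$, and so satisfies (\ref{anti}).

All the length estimates are now equalities. Thus $\gamma_n(t)v$ is an arc of a great circle with constant speed $2\alpha$. Its velocity is the sum of $\dot XYv$ and $X\dot Yv$, each of norm at most $\alpha$, so these two vectors coincide. By linearity in $v$,
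\[
\ddot\gamma_n=-4\alpha^2\gamma_n,\qquad\gamma_n^{-1}\dot\gamma_n=2Y^{-1}\dot Y .
\]
The first equation gives $\gamma_n(t)=\gamma_n(0)(\cos2\alpha t+I_n\sin2\alpha t)$, and unitarity requires $I_n^\dagger=-I_n$ and $I_n^2=-1$. The second then gives $Y(t)=Y(0)e^{\alpha tI_n}$ and $X(t)=\gamma_n(0)e^{\alpha tI_n}Y(0)^{-1}$. Inserting these in (\ref{XY}), we find
\begin{equation}
U_n(w)=U_+e^{\tau(\omega-m)I_n}.
\label{rigid}
\end{equation}

At $w=-1$ this reads $U_-r_n=-U_+I_n$. Hence $I_n=Wr_n$, with $W=-U_+^\dagger U_-$ independent of $n$. Since $S(0)$ is real, $U_-=\overline{U_+}$ and $W$ is symmetric. From $I_n^2=-1$ we get $Wr_nW=-r_n=W^{-1}r_nW^{-1}$ for every $n$. So $W$ commutes with each product of two reflections, and therefore with $SO(d)$. A symmetric matrix with this property is a multiple of the identity. Thus $W=\pm i$ and $U_+=e^{\pm i\pi/4}O$, with $O$ real orthogonal.

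The sign and $O$ determine (\ref{rigid}). They also determine $S$, because for real $w$ the columns of $e_n(w)$ and $e_n(-1/w)$ span all modes of momentum $zn$. With $O=1$, the lower sign is realised by (\ref{S}). The upper sign is realised by its time reverse, in which $(\tau,\Sigma)$ is replaced by $(-\tau,-\Sigma)$. We have proved the following.

\begin{theorem}
The least range of a decoupling is exactly $\pi/(4m)$ for the model (\ref{model}), for its 4D parent, and for every system (\ref{HP}) with $1\le p\le d-1$. For (\ref{HP}) with $p=1$, the only decouplings of this range are (\ref{new}) and its time reverse, followed by a constant orthogonal mixing of the Klein-Gordon pairs.
\end{theorem}

\subsection{An arbitrary Chern-Simons matrix}

Finally, take two models (\ref{family}) with the same multiplicities, and build an equivalence level by level.

If $\Delta(m)=\Delta'(m)$, the triples $(\nu_+,\nu_-,\nu_0)$ differ by $j(1,1,-2)$ for an integer $j$. We use the identity on the common blocks, and convert the remaining $|j|$ doublets by (\ref{doublet}) and (\ref{new}), or by the inverse map. The range is $0$ if $j=0$. Otherwise it is at most $\pi/(4m)$, and (\ref{bound}) shows that no equivalence does better.

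If $\Delta(m)\ne\Delta'(m)$, we decouple the potentials of this level in both models by (\ref{single}), and compose one map with the inverse of the other. The decay rate is at least $m$, and (\ref{winding}) shows that no equivalence does better.

Taking the direct sum over the levels, we arrive at the complete answer.

\begin{theorem}
Two models (\ref{family}) are equivalent if and only if $\nu(m)=\nu'(m)$ for all $m$. In that case exactly one of the following holds.
\begin{itemize}
\item[(i)] The triples $(\nu_+,\nu_-,\nu_0)$ agree at every mass. The least range is $0$.
\item[(ii)] The net spins agree at every mass, but the triples do not. The least range is $\pi/(4m_*)$, where $m_*$ is the lightest mass at which the triples differ.
\item[(iii)] The net spins differ at some mass. No equivalence has finite range. The greatest decay rate is attained, and equals the lightest mass at which the net spins differ.
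\end{itemize}
In particular, (\ref{family}) has a decoupling of finite range if and only if the spectrum of $g^{-1}K$, counted with multiplicity, is symmetric under $\kappa\to-\kappa$.
\end{theorem}

\section{General Conclusions}

The three massive modes found in \cite{MNS} can be described by canonical, gauge-invariant and decoupled fields whose dependence on the field strengths stops at the distance $\pi/(4m)$. The inverse map has the same range. Every equal-time local observable in a region is therefore an observable of three Klein-Gordon fields in the $\pi/(4m)$-neighbourhood of that region, and conversely. Since the map is linear, this remains true for the quantised fields. The $\chi_i$ do not transform as scalars under the Lorentz group of the original model, so there is no conflict with its spin content.

The mixed form of the Chern-Simons term is what makes this possible, because it pairs opposite spins at equal mass. For the ordinary Maxwell-Chern-Simons theory, or for a doublet with unequal masses, Theorem 3 shows that exponential tails are unavoidable.

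The optimality statements concern linear translation-invariant maps of the free gauge sector in flat space. We have not treated the matter couplings of the supersymmetric model, nor higher spins. For the latter, the poles to be cancelled at $k^2=0$ are of higher order, and we leave the least range as an open question.

\end{document}
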